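\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\title{Frame-Universal Point Processes with Optimal Number--Volume
Fluctuations in Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poincar\'e-invariant point process is constructed in
$(3+1)$-dimensional Minkowski space for which the number of points in a
causal interval of volume $V$ has variance $O(\sqrt V\log V)$. This
disproves the conjecture of Saravani and Aslanbeigi that the Poisson
variance $V$ cannot be improved for large intervals. The order
$\sqrt V\log V$ is shown to be optimal among all point processes. The
optimal order is also found in $2+1$ dimensions.

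The construction rests on the non-vanishing determinant of a cyclic
division algebra. Every sample counts volume accurately in every Lorentz
frame, and in particular has no large empty intervals.

In each dimension $d\ge5$, a construction using Galois conjugates gives
variance $O(V^{1-1/d})$. The optimal order in these dimensions is left
open.
\end{abstract}

\section{Introduction}

Causal set theory models spacetime by a discrete set of events, in which
volume is measured by counting \cite{BLMS,Sur}. The count has to be
accurate in every Lorentz frame. The integer lattice fails this test,
because large boosts open up large voids in it. The standard remedy is to
draw the events from a Poisson process, at the price of a variance equal
to the mean. This paper asks how far the variance can be reduced.

We work under the following conventions.

\begin{itemize}
\item Spacetime is $\R^d$, $d\ge3$, with the form
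$Q(t,\mathbf{x})=t^2-|\mathbf{x}|^2$. The symbols $|\cdot|$ and $k\cdot x$
are always Euclidean. The identity component of the Lorentz group is $G$.
It preserves volume and is closed under transposition.
Poincar\'e invariance means invariance under $G$ and translations.

\item A causal interval is a set $gD_\tau+y$ with $g\in G$, $y\in\R^d$ and
\[
D_\tau=\{(t,\mathbf{x}) : |t|+|\mathbf{x}|<\tau\}.
\]
Its volume is proportional to $\tau^d$. The sphere in which its two light
cones meet has area proportional to $\tau^{d-2}$.

\item A point process is a random locally finite subset of $\R^d$, and
$N(D)$ is its number of points in $D$. Given a nominal density $\rho>0$,
its mean-square error is
\[
\mathcal{E}(D)=\E\bigl(N(D)-\rho\vol D\bigr)^2 .
\]
The process is unbiased if $\E N(D)=\rho\vol D$ for all $D$, in which case
$\mathcal{E}(D)$ is the variance.

\item Constants implied by $\lesssim$, $\gtrsim$, $O(\cdot)$ and the word
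``large'' depend only on $d$, unless otherwise stated.
\end{itemize}

\section{The Number--Volume Correspondence}\label{sec:nv}

The Poisson process has $\mathcal{E}(D)=\rho\vol D$. Saravani and
Aslanbeigi \cite{SarAsl} proved that no unbiased process satisfies
$\mathcal{E}(D)\le\alpha\rho\vol D$, with $\alpha<1$, for all causal
intervals, the obstruction coming from very small intervals. They also
found that in $1+1$ dimensions certain lattices do far better than Poisson
on large intervals, and argued that this is special to that dimension.
They conjectured that in $3+1$ dimensions the inequality remains
impossible when it is required only of intervals above some volume $V_*$.

We establish three statements, each for large $\rho V$. First, in every
dimension $d\ge3$, every point process satisfies
\begin{equation}\label{eq:A}
\sup\{\mathcal{E}(D) : 2^{-d}V\le\vol D\le V\}
\ \gtrsim\ (\rho V)^{1-2/d}\log(\rho V).
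\end{equation}
Second, for $d=3,4$ there is an unbiased Poincar\'e-invariant process such
that every interval $D$ of volume $V$ satisfies
\begin{equation}\label{eq:B}
\mathcal{E}(D)\ \lesssim\ (\rho V)^{1-2/d}\log(\rho V).
\end{equation}
Third, for $d\ge5$ there is such a process with
\begin{equation}\label{eq:C}
\mathcal{E}(D)\ \lesssim\ (\rho V)^{1-1/d}.
\end{equation}
Thus the conjecture fails for every $\alpha>0$. In $3+1$ dimensions the
best possible variance is of the order of the area of the interval times
its logarithm.

A dilation changes $\rho$ without changing $\rho V$, so each proof may use
whichever density is convenient. We prove \eqref{eq:A} in this section,
\eqref{eq:B} in Section~\ref{sec:four} and \eqref{eq:C} in
Section~\ref{sec:high}.

\subsection{Notation and Expressions for the Fourier Transform}

We write a frequency as $k=(\omega,\xi)$ and put
\[
\kappa=|\xi|,\qquad s=Q(k)=\omega^2-\kappa^2,\qquad
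F_\tau(k)=\int_{D_\tau}e^{-\imath k\cdot x}\,dx=\tau^dF_1(\tau k).
\]
Let $j(u)$ be the average of $e^{\imath u\theta_1}$ over
$\theta\in S^{d-2}$. This is a normalized Bessel function. It is real,
$j(0)=1$, and it satisfies
\begin{equation}\label{eq:bessel}
j''+\frac{d-2}{u}j'+j=0,\qquad
|j(u)|+|j'(u)|\lesssim(1+u)^{-(d-2)/2}.
\end{equation}
As $u\to\infty$, it equals
$c_du^{-(d-2)/2}\bigl(\cos(u-(d-2)\pi/4)+O(1/u)\bigr)$ with $c_d>0$.

Integrating first over $t$ gives, with $a_d=2|S^{d-2}|$,
\begin{equation}\label{eq:F}
F_\tau(k)=a_d\int_0^\tau u^{d-2}j(\kappa u)\,
\frac{\sin\omega(\tau-u)}{\omega}\,du ,
\end{equation}
and therefore
\begin{equation}\label{eq:ode}
(\partial_\tau^2+\omega^2)F_\tau(k)=a_d\,\tau^{d-2}j(\kappa\tau).
\end{equation}

For a unit vector $n\in S^{d-2}$ we use the null coordinates
$k_\pm=\omega\pm\xi\cdot n$ and $k_\perp=\xi-(\xi\cdot n)n$. For
$\lambda\ge1$, the boost $g_{\lambda,n}\in G$ is the map
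\[
(k_+,k_-,k_\perp)\ \mapsto\ (k_+/\lambda,\ \lambda k_-,\ k_\perp).
\]
It is a symmetric matrix, and both it and its inverse have norm $\lambda$.

\subsubsection{An Upper Bound}

Put $p(u)=j(\kappa u)$ and $q(u)=\sin(\omega(1-u))/\omega$. From
\eqref{eq:bessel} and $q''=-\omega^2q$,
\[
\bigl[u^{d-2}(p'q-pq')\bigr]'=s\,u^{d-2}pq-(d-2)u^{d-3}pq' .
\]
Since $q(1)=0$ and $q'(1)=-1$, integration over $[0,1]$ yields
\[
sF_1(k)=a_d\,j(\kappa)+a_d(d-2)\int_0^1u^{d-3}p\,q'\,du .
\]
On $(0,1]$ we have $|p(u)|\lesssim(u(1+\kappa))^{-(d-2)/2}$ and
$|q'|\le1$, and $u^{(d-4)/2}$ is integrable. Hence
$|sF_1(k)|\lesssim(1+\kappa)^{-(d-2)/2}$. We may also insert
$|q|\le\min(1,1/|\omega|)$ directly in \eqref{eq:F}. The two estimates
together give
\begin{equation}\label{eq:Fup}
|F_1(k)|\ \lesssim\ \frac{(1+\kappa)^{-(d-2)/2}}{1+|\omega|+|s|}.
\end{equation}

\subsubsection{A Lower Bound on Average}

Let $A$ be a constant depending only on $d$, and let $\tau\ge2$. We claim
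that whenever $|s|\le A^2$ and $\kappa\le A\tau$,
\begin{equation}\label{eq:Flow}
\frac2\tau\int_{\tau/2}^{\tau}|F_r(k)|^2\,dr
\ \gtrsim\ \tau^{d-2}\min(\tau,1/\kappa)^{d-2}.
\end{equation}
Fix a nonzero smooth function $\chi\ge0$ supported in $(1/2,1)$, and put
\[
\psi(r)=\chi(r/\tau)j(\kappa r),\qquad \beta=(1+\kappa\tau)^{-(d-2)/2}.
\]
By \eqref{eq:bessel},
\[
\psi''+\omega^2\psi
=s\psi+\Bigl(\frac{2\chi'}{\tau}-\frac{(d-2)\chi}{r}\Bigr)\kappa j'(\kappa r)
+\frac{\chi''}{\tau^2}j(\kappa r),
\]
which is $O(\beta)$ in the stated range. On the other hand, \eqref{eq:ode}
and two integrations by parts give
\[
\int F_r(k)\,(\psi''+\omega^2\psi)\,dr
=a_d\int r^{d-2}\chi(r/\tau)j(\kappa r)^2\,dr\ \gtrsim\ \tau^{d-1}\beta^2 .
\]
The last step holds because $(1+z)^{d-2}\int\chi(v)j(zv)^2dv$ is continuous
and positive on $[0,\infty)$ and has a positive limit at infinity. It
follows that $\int_{\tau/2}^\tau|F_r(k)|\,dr\gtrsim\tau^{d-1}\beta$, and
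the Cauchy--Schwarz inequality gives \eqref{eq:Flow}.

\subsection{Performance Limit for an Arbitrary Process}

We now prove \eqref{eq:A}. The proof uses only intervals at rest in one
frame, and it assumes neither invariance nor unbiasedness.

In $1+1$ dimensions causal intervals are axis-parallel rectangles in null
coordinates, and a logarithmic lower bound goes back to Roth \cite{Rot}.
Our argument belongs to the Fourier method of Beck and Montgomery
\cite{Bec,Mon}. Brandolini and Travaglini \cite{BraTra} apply the
positivity step of that method to a family of rotated rectangles. We apply
it to a family of boosted balls.

\subsubsection{Truncation}

Take $\rho=1$ and let $\tau$ be large. Let $\Psi$ be the supremum of
$\mathcal{E}(D_r+y)$ over $r\in[\tau/2,\tau]$ and $y\in\R^d$. Our aim is
$\Psi\gtrsim\tau^{d-2}\log\tau$, so we may assume that
$\Psi\le(\vol D_\tau)^2/4$. Then, for every $y$,
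\begin{equation}\label{eq:moments}
\E N(D_\tau+y)\ge\tfrac12\vol D_\tau,\qquad
\E N(D_\tau+y)^2\le4(\vol D_\tau)^2 .
\end{equation}
Let $W$ be a cube whose side will tend to infinity with $\tau$ fixed.
Integrating the first inequality over those $y$ for which
$D_\tau+y\subset W$ shows that eventually $\E N(W)\ge\frac13\vol W$.

Let $\nu$ be the restriction to $W$ of the signed measure $N-\vol$. Then
$(\nu*1_{D_r})(y)=\nu(D_r+y)$. The set of $y$ for which $D_\tau+y$ meets
the boundary of $W$ has volume $o(\vol W)$, and on this set the second
moment is controlled by \eqref{eq:moments}. Write
$P(k)=(2\pi)^{-d}\,\E|\hat\nu(k)|^2/\vol W$. Plancherel's theorem gives,
uniformly in $r\in[\tau/2,\tau]$,
\begin{equation}\label{eq:planch}
\int P(k)\,|F_r(k)|^2\,dk\ \le\ \Psi+o(1).
\end{equation}

\subsubsection{Every Frame Contributes}

Choose a Schwartz function $\varphi\ge0$ with $\int\varphi=1$,
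$\int\varphi^2\ge12$ and $\hat\varphi$ supported in a ball $|k|\le A$. A
normalized dilate of $|h|^2$, with $\hat h$ smooth and compactly supported,
will do. This fixes $A$.

For a boost $g$, put $\varphi_g(x)=\varphi(g^{-1}x)$, so that
$\hat\varphi_g(k)=\hat\varphi(gk)$. We have $\nu*\varphi_g=f_1-f_2$, where
$f_1$ is a sum of $N(W)$ translates of $\varphi_g$ and
$f_2=1_W*\varphi_g$. Positivity gives $\|f_1\|_2^2\ge12N(W)$, while
$\|f_2\|_2^2\le\vol W$. Therefore
\[
\E\|\nu*\varphi_g\|_2^2\ \ge\ \tfrac12\E\|f_1\|_2^2-\|f_2\|_2^2\ \ge\ \vol W .
\]
Since $|\hat\varphi|\le1$, we conclude that for every boost $g$,
\begin{equation}\label{eq:mass}
\int_{|gk|\le A}P(k)\,dk\ \ge\ 1 .
\end{equation}

\subsubsection{Summing over Frames}

Let $B=\lfloor\log_2\tau\rfloor$, let $n$ be uniform on $S^{d-2}$, and
define
\[
w(k)=\sum_{b=0}^{B}\Pr\bigl(|g_{2^b,n}k|\le A\bigr).
\]
By \eqref{eq:mass}, $\int Pw\ge B+1$.

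The $b$th event forces
\[
|s|\le A^2,\qquad \kappa\le A2^b,\qquad |k_-|\le2A2^{-b},\qquad |k_\perp|\le A .
\]
Suppose $\kappa>0$. The variable $z=\xi\cdot n/\kappa$ has density
proportional to $(1-z^2)^{(d-3)/2}(1-z^2)^{-1/2}$. The condition on
$k_\perp$ makes the first factor $O((1+\kappa)^{-(d-3)})$. The condition on
$k_-$ confines $z$ to an interval of length $\ell=4A2^{-b}/\kappa$, over
which the second factor has integral $O(\sqrt\ell)$. Summing over $b\ge0$
with $2^b\ge\kappa/A$, we obtain
\[
w(k)\ \lesssim\ (1+\kappa)^{-(d-3)}\,\kappa^{-1/2}(1+\kappa)^{-1/2}
\ \le\ \kappa^{-(d-2)} .
\]
Also $w(k)\le B+1\lesssim\tau^{d-2}$ for all $k$. Since $w$ vanishes
outside the range in which \eqref{eq:Flow} holds, the left side of
\eqref{eq:Flow} is $\gtrsim\tau^{d-2}w(k)$ for every $k$. Averaging
\eqref{eq:planch} over $r$ now gives
\[
\Psi+o(1)\ \gtrsim\ \tau^{d-2}\int Pw\ \gtrsim\ \tau^{d-2}\log\tau .
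\]
This proves \eqref{eq:A}.

\section{Lorentz-Invariant Spectra}\label{sec:spectra}

For both of our constructions the variance will be a constant multiple of
$\int|F_\tau|^2dS$, for a measure $S$ with the following properties. It is
invariant under $G$ and under $k\mapsto-k$, it is finite on bounded sets,
and it is carried by countably many shells $\{Q=s\}$ with $s\ne0$. In this
section we bound the integral for any such $S$.

\subsection{Contribution of a Single Shell}

The shell $\{Q=s\}$ carries the $G$-invariant measure
$\mu_s=2\delta(Q(k)-s)\,dk$, that is,
\[
\int f\,d\mu_s=\int_{\omega^2>s}\int_{S^{d-2}}
f(\omega,\kappa\theta)\,\kappa^{d-3}\,d\theta\,d\omega,
\qquad\kappa=\sqrt{\omega^2-s}.
\]
By \eqref{eq:Fup},
\[
\int|F_1|^2d\mu_s\ \lesssim\
\int_{\omega^2>s}\frac{d\omega}{(1+\kappa)(1+|\omega|+|s|)^2}.
\]
On the shell, $\kappa\ge|\omega|-\sqrt{\max(s,0)}\ge0$. So the range
$|\omega|\le2(1+|s|)$ contributes $O(\log(2+|s|)/(1+|s|)^2)$. In the
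remaining range $\kappa\ge|\omega|/2$, and the contribution is
$O((1+|s|)^{-2})$. Rescaling $k$ by $\tau$, we arrive at
\begin{equation}\label{eq:shell}
\int|F_\tau|^2d\mu_s=\tau^{d+2}\int|F_1|^2d\mu_{\tau^2s}
\ \lesssim\ \tau^{d+2}\,\frac{\log(2+\tau^2|s|)}{(1+\tau^2|s|)^2}.
\end{equation}

\subsection{Summing the Shells}

A shell with $s<0$ is a single $G$-orbit. A shell with $s>0$ consists of
two orbits, exchanged by $k\mapsto-k$. An invariant Radon measure on an
orbit is unique up to a scalar, so $S=\sum_s\sigma_s\mu_s$ with
$\sigma_s\ge0$.

Let $\mathcal{B}_R$ be the ball $|k|\le R$. If $|s|\le R^2$, the part of the
shell with $3R/2\le\omega\le2R$ lies in $\mathcal{B}_{3R}$ and has
$\kappa\ge R$, so its measure is $\gtrsim R^{d-2}$. Hence
$\sum_{|s|\le R^2}\sigma_s\lesssim R^{2-d}S(\mathcal{B}_{3R})$. Grouping the
shells dyadically and using \eqref{eq:shell}, we get
\begin{equation}\label{eq:master}
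\int|F_\tau|^2dS\ \lesssim\
\sum_R\frac{S(\mathcal{B}_{3R})}{R^{d-2}}\cdot
\frac{\tau^{d+2}\log(2+\tau R)}{(1+\tau R)^4}.
\end{equation}
The sum is over those $R\in2^{\Z}$ for which $\sigma_s>0$ for some $s$ with
$R^2/4<|s|\le R^2$.

Each fixed shell thus costs only $O(\tau^{d-2}\log\tau)$. What is needed is
a spectrum that stays away from the light cone $Q=0$.

\section{Processes Attaining the Limit in $3+1$ and $2+1$ Dimensions}
\label{sec:four}

We obtain such a spectrum by the device that Elia and Kumar \cite{EliKum}
use to make one space-time code work for all fading channels, building on
\cite{BelRek,TavVis}. The product of the Galois-conjugate determinants of a
nonzero codeword is a nonzero integer, and a channel of determinant one
cannot shrink it. Here the Lorentz frame takes the place of the channel,
and the frequencies of the process take the place of the codewords.

Lattices of this kind are classical in $1+1$ dimensions and, more
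generally, for axis-parallel boxes \cite{Dav,Skr,SimSol}. Point sets with
large discrete Lorentz symmetry groups also appear in \cite{SarAsl,BoyMyg}.
The variance formula for a randomly translated lattice is Kendall's
\cite{Ken}. To our knowledge the bounds \eqref{eq:A}--\eqref{eq:C} are new.

\subsection{Choosing the Division Algebra}

For $d=4$ the Minkowski form is a determinant:
\[
Q(k)=\det X(k),\qquad
X(k)=\begin{bmatrix}\omega+\xi_3&\xi_1-\imath\xi_2\\
\xi_1+\imath\xi_2&\omega-\xi_3\end{bmatrix}.
\]
We take the frequency lattice
\[
\Lambda=\sqrt7\,\Z\times\Z^{d-1}.
\]
For $k\in\Lambda$, the matrix $\imath X(k)$ is an integral element of the
cyclic algebra with center $\Q(\sqrt{-7})$, maximal subfield
$\Q(\sqrt{-7},\imath)$ and non-norm element $-1$. This is the division
algebra behind the Silver code \cite{Sil}.

The one property we need can be checked directly. If
$7a^2=b_1^2+b_2^2+b_3^2$ in integers, then
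$a^2+b_1^2+b_2^2+b_3^2\equiv0\pmod 8$. Squares are $0$, $1$ or $4$ modulo
$8$, so all four integers are even, and by descent all four vanish. Setting
$b_3=0$ covers $d=3$. Since $G$ preserves $Q$, it follows that
\begin{equation}\label{eq:nvd}
Q(k)\in\Z\setminus\{0\}\qquad
\text{for all } g\in G \text{ and } k\in g\Lambda\setminus\{0\}.
\end{equation}
In particular, as $|k|^2\ge|Q(k)|$, distinct points of $g\Lambda$ are at
Euclidean distance at least $1$, whatever the frame $g$.

\subsection{Construction of the Process}\label{sec:process}

We use the compactness criterion of \cite{BorHar,MosTam} in the following
form. Let $f$ be a quadratic form in $d\ge3$ variables over a totally real
number field with ring of integers $\mathcal{O}$, and suppose that $f$ has
no nontrivial zero over that field. Then $SO(f,\mathcal{O})$ is a discrete
cocompact subgroup of the product of the real special orthogonal groups of
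the conjugates of $f$. The same holds after intersecting with the identity
component, which has finite index.

By \eqref{eq:nvd}, the criterion applies over $\Q$. So the stabilizer
$\Gamma$ of $\Lambda$ in $G$ is discrete and cocompact, and $G/\Gamma$
carries a $G$-invariant probability measure. Draw $g\Gamma$ from this
measure, and set
\[
K=g\Lambda,\qquad L=\{x : k\cdot x\in2\pi\Z\ \text{ for all }k\in K\}.
\]
Then draw $y$ uniformly from $\R^d/L$. The point process is $L+y$.

The law of $K$ is $G$-invariant, and $G$ is closed under transposition, so
the law of $L$ is $G$-invariant too. The uniform shift makes the process
Poincar\'e invariant. Given $K$, it is unbiased, with density
$\rho=\sqrt7/(2\pi)^d$.

\subsection{Proof of Optimality}

By invariance it suffices to treat $D=D_\tau$. Given $K$, the count
$N(D_\tau)$ is a function on the torus $\R^d/L$ whose Fourier coefficients
are $\rho F_\tau(k)$, $k\in K$. Parseval's identity gives
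\begin{equation}\label{eq:parseval}
\mathcal{E}(D_\tau)=\rho^2\,\E\sum_{k\in K\setminus\{0\}}|F_\tau(k)|^2
=\rho^2\int|F_\tau|^2dS,
\end{equation}
where $S(U)$ is the expected number of nonzero points of $K$ in $U$.

The measure $S$ is symmetric and $G$-invariant. By \eqref{eq:nvd} it is
carried by the shells with $s\in\Z\setminus\{0\}$, so only $R\ge1$ occurs in
\eqref{eq:master}. The points of $K$ are $1$-separated, so
$S(\mathcal{B}_{3R})\lesssim R^d$ for these $R$. Hence, for $\tau\ge2$,
\[
\mathcal{E}(D_\tau)\ \lesssim\
\tau^{d-2}\sum_{R=1,2,4,\dots}\frac{\log(2+\tau R)}{R^2}
\ \lesssim\ \tau^{d-2}\log\tau .
\]
This proves \eqref{eq:B} and disproves the conjecture of \cite{SarAsl}. By
\eqref{eq:A}, no point process has an error of smaller order.

\subsection{A Bound for Every Sample and Every Frame}

Almost every Poisson sample has empty intervals of arbitrarily large
volume. We now show that, in contrast, every sample of our process
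satisfies
\begin{equation}\label{eq:worst}
|N(D)-\rho V|\ \lesssim\ (\rho V)^{1-2/d}\log(\rho V)
\end{equation}
for all intervals $D$ of large volume $V$ simultaneously. After a
Poincar\'e transformation we may take $D=D_\tau$, with $K=g\Lambda$ and $y$
arbitrary.

\subsubsection{Counting Frequencies near the Light Cone}

For $1\le\Sigma\le M^2$, we claim that
\begin{equation}\label{eq:count}
\#\{k\in K : M/2<|k|\le M,\ |Q(k)|\le\Sigma\}\ \lesssim\ M^{d-2}\Sigma .
\end{equation}
By symmetry assume $\omega\ge0$. Cover $S^{d-2}$ by $O(\theta^{2-d})$ caps
of angular radius $\theta=\sqrt\Sigma/M$. If $\xi$ points into the cap
centered at $n$, or $\xi=0$, then
\[
|k_+|\le2M,\qquad |k_\perp|\le\sqrt\Sigma,\qquad
|k_-|\le\frac{|s|}{\omega+\kappa}+\kappa\theta^2\le\frac{3\Sigma}{M}.
\]
The boost $g_{1/\theta,n}$ maps these points into a ball of radius
$O(\sqrt\Sigma)$. By \eqref{eq:nvd} their images are still $1$-separated.
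So each cap accounts for $O(\Sigma^{d/2})$ points, and \eqref{eq:count}
follows.

\subsubsection{Smoothing}

Fix a smooth $\eta_0\ge0$ of integral $1$ supported in $D_1$, and put
$\eta(x)=\tau^d\eta_0(\tau x)$. Since $D_1$ is the unit ball of a norm,
$1_{D_\tau}$ lies between the two functions $1_{D_r}*\eta$ with
$r=\tau\pm1/\tau$. Their integrals differ from $V$ by $O(\tau^{d-2})$.
Apply Poisson summation to both, and use \eqref{eq:Fup} together with
$|\hat\eta(k)|\lesssim(1+|k|/\tau)^{-d}$. The result is
\[
|N(D_\tau)-\rho V|\ \lesssim\ \tau^{d-2}+
\sum_{M=1,2,4,\dots}\frac{T_M}{(1+M/\tau)^{d}},
\qquad
T_M=\sum_{\substack{k\in K\\ M/2<|k|\le M}}
\frac{\tau^{d-2}}{(1+\tau\kappa)^{(d-2)/2}\,|s|}.
\]

Consider first the terms of $T_M$ with $\kappa\ge M/4$. Splitting the range
$1\le|s|\le M^2$ dyadically and applying \eqref{eq:count}, we find that they
total $O((\tau M)^{(d-2)/2}\log2M)$.

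The other terms have $s\ge M^2/8$. For $J\ge1$, separation shows that
$O(MJ^{d-1})$ of them have $\kappa\le J$. Those with $\kappa\le1$ therefore
total $O(\tau^{d-2}/M)$. Those with $J/2<\kappa\le J$ total
$O(\tau^{(d-2)/2}J^{d/2}/M)$, and the sum of this over dyadic $2\le J\le M$
is $O((\tau M)^{(d-2)/2})$.

Summing over $M$ gives $O(\tau^{d-2}\log\tau)$, which is \eqref{eq:worst}.

\subsection{Example}

Let $d=4$. Up to scale, the process is the rectangular lattice with spatial
step $1$ and time step $1/\sqrt7$, seen from a random frame and a random
origin. Here $j(u)=\sin u/u$, and solving \eqref{eq:ode} gives
\[
F_\tau(k)=8\pi\left[\frac{\tau\sin\kappa\tau}{\kappa s}
+\frac{2(\cos\omega\tau-\cos\kappa\tau)}{s^2}\right].
\]
An interval containing $m$ points on average has standard deviation
$O(m^{1/4}\sqrt{\log m})$, against $m^{1/2}$ for Poisson.

The random frame is essential. In the rest frame of the lattice, the single
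frequency $k=(\sqrt7,0,0,0)$ has $F_\tau(k)=8\pi\tau^2/7+O(1)$. With a
random shift alone, the variance would therefore be $\gtrsim m$. The same
frequency shows that \eqref{eq:worst} is sharp for this lattice, apart from
the logarithm.

Each sample is periodic, so the process is not mixing under translations.
We do not address whether a mixing process can attain \eqref{eq:B}, nor
what happens in curved spacetimes.

\section{A Conjugate-Based Process for Higher Dimensions}\label{sec:high}

For $d\ge5$ a separate construction is needed. By Meyer's theorem
\cite{Ser}, every indefinite rational form in five or more variables has a
nontrivial rational zero, so \eqref{eq:nvd} cannot hold. Following the
multi-block construction of \cite{EliKum}, we adjoin a Galois-conjugate
block and bound the product of the two blocks from below. The result is a
cut-and-project set. A product bound on the dual lattice was used to
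control number variance in Euclidean space in \cite{BjoHar}, and Lorentzian
cut-and-project sets are studied in \cite{BoyMyg}.

\subsection{Choosing the Quadratic Form}

Let $\phi$ be the automorphism $\sqrt2\mapsto-\sqrt2$ of $\Q(\sqrt2)$. For
$a\in\Z[\sqrt2]^d$, define
\begin{align*}
f(a)&=\sqrt2\,a_0^2-a_1^2-\dots-a_{d-1}^2,\\
k(a)&=(2^{1/4}a_0,\ a_1,\dots,a_{d-1}),\\
k'(a)&=(2^{1/4}\phi(a_0),\ \phi(a_1),\dots,\phi(a_{d-1})).
\end{align*}
The pairs $(k(a),k'(a))$ form a lattice $\Lambda\subset\R^d\times\R^d$. We
have $Q(k(a))=f(a)$ and $|k'(a)|^2=-\phi(f(a))$. For $a\ne0$ the latter is
positive, so $f(a)\phi(f(a))$ is a nonzero rational integer.

Let $H=G\times SO(d)$. It follows that for every $h\in H$ and every nonzero
$(k,k')\in h\Lambda$,
\begin{equation}\label{eq:nvd2}
Q(k)\in\Z[\sqrt2]\setminus\{0\},\qquad
|k|^2|k'|^2\ \ge\ |Q(k)|\,|k'|^2\ \ge\ 1 .
\end{equation}
In particular, for every $\lambda>0$, the image of $h\Lambda$ under
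$(k,k')\mapsto(\lambda k,k'/\lambda)$ is $\sqrt2$-separated.

\subsection{Construction of the Process}

By the criterion in Section~\ref{sec:process}, the stabilizer $\Gamma$ of
$\Lambda$ in $H$ is discrete and cocompact. Draw $K=h\Lambda$ from the
invariant probability measure on $H/\Gamma$. Let $L\subset\R^{2d}$ be its
dual lattice as before, and let $y$ be uniform on $\R^{2d}/L$. With $U$ the
open unit ball of $\R^d$, the process is
\[
\{x\in\R^d : (x,x')\in L+y\ \text{ for some }x'\in U\}.
\]
The second components of $K$ are dense in $\R^d$, so $L$ contains no nonzero
vector $(0,x')$. Distinct lattice points thus give distinct events, and
$N(D)$ is the number of points of $L+y$ in $D\times U$. As before, the
process is Poincar\'e invariant and unbiased, with a density that depends
only on $d$.

\subsection{Proof of the Variance Bound}

Parseval's identity shows that $\mathcal{E}(D_\tau)$ is a constant multiple
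of $\int|F_\tau|^2dS$, where now
\[
S=\E\sum_{(k,k')\in K\setminus\{0\}}|\hat1_U(k')|^2\,\delta_k,
\qquad |\hat1_U(k')|^2\lesssim(1+|k'|)^{-(d+1)} .
\]
Consider the nonzero points of $K$ with $|k|\le R$ and $|k'|\le R'$. By
\eqref{eq:nvd2} there are none if $RR'<1$. Otherwise, rescaling with
$\lambda=\sqrt{R'/R}$ and using separation shows that there are
$O((RR')^d)$. Summing over dyadic $R'\ge\max(1,1/R)$ gives
\[
S(\mathcal{B}_R)\ \lesssim\ \sum_{R'}\frac{(RR')^d}{R'^{\,d+1}}
\ \lesssim\ R^{d+1}.
\]
So $S$ has the properties required in Section~\ref{sec:spectra}, and
\eqref{eq:master} yields
\[
\mathcal{E}(D_\tau)\ \lesssim\
\tau^{d-1}\sum_{R\in2^{\Z}}\frac{(\tau R)^3\log(2+\tau R)}{(1+\tau R)^4}
\ \lesssim\ \tau^{d-1}.
\]
This proves \eqref{eq:C}, so the Poisson process is suboptimal by a power
of the volume in every dimension $d\ge3$. For $d\ge5$ the bounds
\eqref{eq:A} and \eqref{eq:C} do not match, and we do not know which is
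closer to the truth.

\begin{thebibliography}{99}

\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.~D.~Sorkin,
``Space-time as a causal set,'' \emph{Phys. Rev. Lett.}, vol.~59, 1987.

\bibitem{Sur} S.~Surya, ``The causal set approach to quantum gravity,''
\emph{Living Rev. Relativ.}, vol.~22, 2019.

\bibitem{SarAsl} M.~Saravani and S.~Aslanbeigi, ``On the causal
set--continuum correspondence,'' \emph{Class. Quantum Grav.}, vol.~31, 2014.

\bibitem{Rot} K.~F.~Roth, ``On irregularities of distribution,''
\emph{Mathematika}, vol.~1, 1954.

\bibitem{Bec} J.~Beck, ``Irregularities of distribution I,''
\emph{Acta Math.}, vol.~159, 1987.

\bibitem{Mon} H.~L.~Montgomery, \emph{Ten Lectures on the Interface between
Analytic Number Theory and Harmonic Analysis}, AMS, 1994.

\bibitem{BraTra} L.~Brandolini and G.~Travaglini, ``Irregularities of
distribution and geometry of planar convex s,'' \emph{Adv. Math.}, 2022.

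\bibitem{EliKum} P.~Elia and P.~V.~Kumar, ``Approximately-universal
space-time codes for the parallel, multi-block and
cooperative-dynamic-decode-and-forward channels,'' arXiv preprint, June 2007.

\bibitem{BelRek} J.-C.~Belfiore and G.~Rekaya, ``Quaternionic lattices for
space-time coding,'' \emph{Proc. IEEE Inform. Theory Workshop}, 2003.

\bibitem{TavVis} S.~Tavildar and P.~Viswanath, ``Approximately universal
codes over slow fading channels,'' \emph{IEEE Trans. Inform. Theory},
vol.~52, 2006.

\bibitem{Dav} H.~Davenport, ``Note on irregularities of distribution,''
\emph{Mathematika}, vol.~3, 1956.

\bibitem{Skr} M.~M.~Skriganov, ``Constructions of uniform distributions in
terms of geometry of numbers,'' \emph{Algebra i Analiz}, vol.~6, 1994.

\bibitem{SimSol} D.~Simmons and Y.~Solomon, ``A Danzer set for axis parallel
boxes,'' arXiv:1409.0926.

\bibitem{BoyMyg} L.~Boyle and S.~Mygdalas, ``Spacetime quasicrystals,''
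preprint, 2026.

\bibitem{Ken} D.~G.~Kendall, ``On the number of lattice points inside a
random oval,'' \emph{Quart. J. Math.}, vol.~19, 1948.

\bibitem{Sil} C.~Hollanti, J.~Lahtonen, K.~Ranto, R.~Vehkalahti and
E.~Viterbo, ``On the algebraic structure of the Silver code: a $2\times2$
perfect space-time block code,'' \emph{Proc. IEEE Inform. Theory Workshop},
2008.

\bibitem{BorHar} A.~Borel and Harish-Chandra, ``Arithmetic subgroups of
algebraic groups,'' \emph{Ann. of Math.}, vol.~75, 1962.

\bibitem{MosTam} G.~D.~Mostow and T.~Tamagawa, ``On the compactness of
arithmetically defined homogeneous spaces,'' \emph{Ann. of Math.}, vol.~76,
1962.

\bibitem{Ser} J.-P.~Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem{BjoHar} M.~Bj\"orklund and T.~Hartnick, ``Hyperuniformity and
non-hyperuniformity of quasicrystals,'' \emph{Math. Ann.}, 2024.

\end{thebibliography}

\end{document}
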